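\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\title{Optimal Coin Simulation without Smoothness:\\ A Variational Theory for the Rate of Bernoulli Factories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bernoulli factory turns independent tosses of a coin with unknown bias $p$ into independent tosses with bias $f(p)$. Nacu and Peres (2005) asked whether, on a closed interval $J\subset(0,1)$, the number of outputs per input can approach the entropy ratio $H(p)/H(f(p))$. We settle this question by determining the optimal rate. The problem is treated as one of efficient estimation: minimize the sample size at one law subject to exact unbiasedness constraints at all laws. No factory has rate above the smaller of the entropy ratio and the divergence ratio $\inf_{q\in J}D(p\|q)/D(f(p)\|f(q))$. For every continuous $f$, a single factory attains this bound at almost every $p$, including every point at which $f$ is differentiable. A positive bound can be approached at $p$ if and only if $f$ is asymptotically affine there. These results characterize all pairs $(J,f)$ for which the entropy ratio can be approached. For the test case $f(p)=p^2$ proposed by Nacu and Peres, the optimal rate on $[a,b]$ is $D(p\|b)/D(p^2\|b^2)$, which lies strictly below the entropy ratio at every point.
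\end{abstract}

\section{Introduction}\label{sec:intro}

Exact simulation often calls for coins whose bias is a known function of an unknown quantity. One can toss a coin with success probability $p$ and wishes to toss one with probability $p^2$, $2p$, or $1/2$. No approximation error is allowed, and all that is known about $p$ is that it lies in an interval $J$. A procedure for this task is called a \emph{Bernoulli factory}. \citet{KO} proved that one exists for every continuous $f:J\to(0,1)$ when $J$ is a closed interval in $(0,1)$. If many output coins are needed, efficiency is measured by the \emph{rate}, the long-run number of outputs per input toss.

The classical theory of random number generation describes rates through the entropy $H$. No factory has rate above $H(p)/H(f(p))$, and for constant $f$ this ratio can be approached without knowing $p$ \citep{Elias,KY,Peres}. \citet[Question~2]{NP} asked whether, given $J$ and a continuous $f$, there are factories whose rates are arbitrarily close to the entropy ratio for all $p\in J$ at once. They noted that the answer was unclear for nonconstant functions other than $p$ and $1-p$, and they proposed $p^2$ as a test case. We know of no later solution.

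We answer the question by finding the optimal rate. With $D$ the Kullback--Leibler divergence between Bernoulli laws, put
\begin{equation}\label{eq:rstar}
I(p)=\sup_{q\in J\setminus\{p\}}\frac{D(f(p)\|f(q))}{D(p\|q)},\qquad
c^*(p)=\max\Bigl\{\frac{H(f(p))}{H(p)},\,I(p)\Bigr\},\qquad
r^*(p)=\frac1{c^*(p)},
\end{equation}
where $1/\infty=0$. No factory has rate above $r^*(p)$ at any $p$, and one factory has rate exactly $r^*(p)$ at almost every $p$. Nothing beyond continuity is assumed of $f$.

Our variational formulation is modeled on the efficiency theory of \citet{XG} for nondifferentiable functionals. They optimize an estimating function at one law while requiring its unbiasedness to hold exactly throughout the model. They show that these exact identities force an affine structure and can cost more than a first-order calculation suggests. They also separate the optimal rule at a fixed law from the adaptive procedure that attains it. Our results parallel these, though we use none of their theorems. A factory is a collection of nonnegative estimating functions, namely the indicators of its possible outputs, that are exactly unbiased for the output probabilities under every $q\in J$. Let $S_n$ be the number of successes in $n$ tosses and $B_{m,t}$ the binomial probability function. To produce $m$ outputs when the bias is near $p$, we consider
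\begin{equation}\label{eq:var}
\begin{aligned}
\text{minimize}\quad & n\quad\text{over $n$ and $K\ge0$ with }\textstyle\sum_{y=0}^mK(\cdot,y)\le1\\
\text{subject to}\quad &\E_q[K(S_n,y)]\le(1-\delta)B_{m,f(q)}(y)\quad\text{for all }q\in J,\ 0\le y\le m,\\
&\textstyle\E_q\bigl[\sum_yK(S_n,y)\bigr]\ge1-2\delta\quad\text{for all $q\in J$ within $O(m^{-1/2})$ of }p.
\end{aligned}
\end{equation}
Here $K(k,y)$ is the probability of reporting $y$ output successes after seeing $k$ input successes. The first constraint allows the rule to be completed to an exactly unbiased one. The second says that the completion is seldom needed near $p$.

The function $f(p)=p^2$ shows what the constraints at other laws contribute. Take $J=[1/4,3/4]$ and $p=1/2$. The entropy ratio is $1.233$, and the Cram\'er--Rao inequality limits the rate to $0.750$. The elementary procedure, which tosses a second time only after a success, has rate $0.667$. The optimal rate is none of these. It equals $D(\frac12\|\frac34)/D(\frac14\|\frac9{16})=0.714$, and it is determined by the need to remain exact at $q=3/4$.

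The main contributions are as follows.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=3pt]
\item We bound the rate of every factory by $r^*(p)$ (Theorem~\ref{thm:bound}).
\item We construct one factory with rate $r^*(p)$ wherever $f$ is asymptotically affine, a condition weaker than differentiability. Its rate is positive wherever $r^*(p)$ is (Theorem~\ref{thm:attain}). The main difficulty is to remove all error at every law while spending a negligible number of extra tosses at $p$.
\item We show that a positive bound $r^*(p)$ cannot be approached at any other point (Theorem~\ref{thm:rigid}). This gives a necessary and sufficient condition for a positive answer to the question of Nacu and Peres (Corollary~\ref{cor:NP}).
\item We compute the optimal rate for squaring, for multiplication by a constant, for contractions toward $1/2$, and for a maximum with a tie (Corollary~\ref{cor:examples}).
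\end{enumerate}

Most work on factories concerns the cost of a single output. \citet{NP} and \citet{HNP} relate the tail of that cost to the smoothness of $f$. \citet{Huber} determines its order for linear functions, and \citet{Mendo} gives a Cram\'er--Rao lower bound and an asymptotically optimal factory for a class of power series. \citet{JT} study the related existence problem for nonnegative unbiased estimators. Our upper bound is a change-of-measure argument in the tradition of \citet{Wald}. Our completion step follows \citet{KO} in repeatedly subtracting a part that can be simulated, and our use of the ordering of the tosses follows \citet{Elias}.

A second related literature compares statistical experiments in large samples. For finitely many parameter values, exact conversion at fixed sample sizes is governed by R\'enyi divergences \citep{MPST,FFHT}. For two parameter values, a ratio of Kullback--Leibler divergences gives the rate when a vanishing error is allowed under one of them \citep{BST}. Gaussian limits give approximate local conversions \citep{LeCam}. The present problem has a continuum of parameter values, allows no error under any of them, and supplies no external randomness.

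Sections~\ref{sec:setup} and~\ref{sec:class} give the setting and the class of procedures. Section~\ref{sec:bound} states the bound, and Section~\ref{sec:attain} treats its attainment. Section~\ref{sec:bridge} relates it to Fisher information, Section~\ref{sec:app} gives examples, and Section~\ref{sec:disc} discusses what remains. All proofs follow the main text. Logarithms are natural unless a base is shown, and $[x]_J$ is the point of $J$ nearest to $x$.

\section{Setup}\label{sec:setup}

\subsection{Observation model and target}

Fix $J=[a,b]$ with $0<a<b<1$ and a continuous $f:J\to(0,1)$. Under $\Prb_p$, the tosses $X_1,X_2,\dots$ are independent Bernoulli$(p)$ variables, and $S_n=X_1+\dots+X_n$. Write
\[
H(s)=-s\log s-(1-s)\log(1-s),\qquad
D(s\|t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t},\qquad
\theta(s)=\log\frac s{1-s}.
\]
Let $v\in(0,1/4]$ be the minimum of $t(1-t)$ over $J\cup f(J)$. If $s,t$ both lie in $J$ or both lie in $f(J)$, then
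\begin{equation}\label{eq:basic}
2(s-t)^2\le D(s\|t)\le(s-t)^2/v,\qquad|\theta(s)-\theta(t)|\le|s-t|/v .
\end{equation}
We also use the identity
\begin{equation}\label{eq:llr}
\log\frac{B_{n,s}(k)}{B_{n,t}(k)}=nD(s\|t)+(k-ns)\{\theta(s)-\theta(t)\}.
\end{equation}

\subsection{Local structure of the target}

\begin{definition}[Local conditions]
The function $f$ is \emph{Lipschitz at $p$} if, for some $C$, $|f(q)-f(p)|\le C|q-p|$ for all $q\in J$. It is \emph{asymptotically affine at $p$} if there are slopes $s(t)$ such that
\[
\sup_{q\in J,\ |q-p|\le t}|f(q)-f(p)-s(t)(q-p)|=o(t)\qquad\text{as }t\downarrow0 .
\]
\end{definition}

By~\eqref{eq:basic}, $r^*(p)>0$ if and only if $f$ is Lipschitz at $p$. Differentiability at $p$, understood as one-sided at an endpoint, implies both conditions. The second condition allows the slope to drift with the scale, but it excludes a kink.

\subsection{Standing tools}

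We use three published results.
\begin{enumerate}[wide=0pt,label={(T\arabic*)},itemsep=2pt]
\item For each continuous $g:J\to(0,1)$ there is a procedure that, under every $q\in J$, reads finitely many tosses almost surely and returns a Bernoulli$(g(q))$ variable \citep{KO}.
\item A known distribution on $N$ points can be sampled exactly, under every $q\in J$, from an expected number of at most $(\log_2N+2)/v$ fresh tosses. This combines the fair bits of \citet{vN} with the sampler of \citet{KY}.
\item A function is differentiable at almost every point at which it is Lipschitz. This is Stepanov's theorem \citep[Theorem~3.1.9]{Federer}.
\end{enumerate}

\section{The class of exact factories}\label{sec:class}

\begin{definition}[Factory and rate]\label{def:factory}
A \emph{factory} for $(J,f)$ is a map $\Gamma$ from finite binary strings to finite binary strings with the following properties. Extending the input extends the output. Under every $p\in J$, the length $M_n$ of $\Gamma(X_1,\dots,X_n)$ tends to infinity almost surely, and the limiting output $Y_1,Y_2,\dots$ is an independent Bernoulli$(f(p))$ sequence. The \emph{lower} and \emph{upper rates} at $p$ are the lower and upper limits of $\E_p[M_n]/n$. When they agree, their common value is the \emph{rate}.
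\end{definition}

A factory has no source of randomness other than its input. We build factories from finite-sample rules that are allowed to fail.

\begin{definition}[Rules and residual families]\label{def:rule}
A \emph{family} is a continuous map $q\mapsto Q_q$ from $J$ to the strictly positive probability vectors on $\{0,\dots,m\}$. A \emph{rule on $n$ tosses} is an array $K(k,y)\ge0$, $0\le k\le n$, $0\le y\le m$, with $\sum_yK(k,y)\le1$. Its \emph{mean} is $A_q(y)=\E_q[K(S_n,y)]$. For $\delta\in(0,1/4]$, the rule is \emph{$\delta$-dominated} by $Q$ if $A_q(y)\le(1-\delta)Q_q(y)$ for all $q\in J$ and all $y$. Its \emph{residual family} is then
\[
Q'_q(y)=\frac{Q_q(y)-A_q(y)}{\mu(q)},\qquad\mu(q)=1-\sum_yA_q(y)\in[\delta,1].
\]
For $U\subseteq J$, the rule is \emph{$(m,\delta,U)$-admissible} if it is $\delta$-dominated by $q\mapsto B_{m,f(q)}$ and $\mu(q)\le2\delta$ for all $q\in U$.
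\end{definition}

To \emph{apply} a rule, read $n$ fresh tosses and count their successes $k$. Then return $y$ with probability $K(k,y)$ and fail with the remaining probability, making this draw by (T2). If a failure is followed by an exact sample from $Q'$, based on fresh tosses, the result has law $A_q+\mu(q)Q'_q=Q_q$. The admissible rules are the feasible points of~\eqref{eq:var}.

\section{The rate bound}\label{sec:bound}

Exactness under $q$ restricts what a factory can do under $p$. Inputs that are typical for $p$ have some small probability under $q$, and the outputs they generate must not be too likely under $q$.

\begin{theorem}[Rate bound]\label{thm:bound}
For every factory and every $p\in J$, the ratios $M_n/n$ are bounded by a constant, and $\Prb_p(M_n\ge rn)\to0$ for each $r>r^*(p)$. In particular, the upper rate is at most $r^*(p)$.
\end{theorem}

Theorem~\ref{thm:bound} charges each output for two resources. It needs $H(f(p))/H(p)$ tosses' worth of randomness and $I(p)$ tosses' worth of information about the bias. The next section shows that the same tosses can supply both, so the cost is the larger of the two amounts.

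\section{Attainment and its limits}\label{sec:attain}

\subsection{The optimal rule at a fixed law}

\begin{lemma}[Oracle rule]\label{lem:oracle}
Let $f$ be Lipschitz and asymptotically affine at $p$. Fix $c>I(p)$, $\delta\in(0,1/4]$, and $W>0$, and put $U_m=\{q\in J:|q-p|\le W/\sqrt m\}$. For all sufficiently large $m$ and every $n\ge cm$, there is an $(m,\delta,U_m)$-admissible rule on $n$ tosses.
\end{lemma}

The rule in Lemma~\ref{lem:oracle} starts from the affine estimating function that is locally unbiased for the output mean with least variance. It adds noise to reach the binomial variance and fails on atypical counts. The inequality $c>I(p)$ is used twice. Near $p$ it makes the required noise variance positive, and away from $p$ it gives domination. The rule depends on $p$, but we shall need only its existence.

\subsection{Exact completion}\label{sec:completion}

A general sampler such as (T1) could handle failures, but its cost is not controlled. We first pass through a sequence of explicit rules. The \emph{envelope rule} of a family $Q$ on $n$ tosses is
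\begin{equation}\label{eq:env}
K^{\rm env}(k,y)=\frac12\min_{q\in J}\Bigl[Q_q(y)\exp\bigl\{n(q-[k/n]_J)^2\bigr\}\Bigr].
\end{equation}
It is always $1/4$-dominated by $Q$ (Lemma~\ref{lem:env}).

Let $K$ be a rule on $n$ tosses that is $\delta$-dominated by $Q$, and let $\Lambda\ge2$ and $j\ge1$ be integers. The \emph{completion of depth $j$} runs the following levels until one returns a value.
\begin{itemize}[itemsep=1pt]
\item Level $0$ applies $K$. Its residual family is $Q^{(1)}$.
\item Level $l$, for $1\le l\le j$, applies the envelope rule of $Q^{(l)}$ on $\Lambda^ln$ tosses. Its residual family is $Q^{(l+1)}$.
\item Level $j+1$ samples $Q^{(j+1)}$ by applying (T1), for $y=0,\dots,m-1$ in turn, to the function $q\mapsto Q^{(j+1)}_q(y)/\sum_{y'\ge y}Q^{(j+1)}_q(y')$.
\end{itemize}
Let $V$ be the number of tosses read to form the counts at levels $1,\dots,j$. To control it at a fixed $p$, put $\rho(u)=u+u^2$ and define
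\begin{equation}\label{eq:L}
\ell(y)=\sup_{q\in J\setminus\{p\}}\frac{[\log\{Q_p(y)/Q_q(y)\}]_+}{\rho(\sqrt n\,|q-p|)},\qquad
L(Q;n)=\sum_yQ_p(y)\ell(y).
\end{equation}

\begin{proposition}[Exact completion]\label{prop:complete}
There are an integer $\Lambda\ge2$ and $\alpha\in(0,1)$, depending only on $v$, with the following properties. Under every $q\in J$, the completion stops almost surely and returns a sample from $Q_q$. If $L(Q;n)\le L_0<\infty$ at $p$, then for all $\lambda>0$,
\[
\Prb_p(\text{level $j+1$ is started})\le C\delta^{-1}(5/6)^j,\qquad
\Prb_p(V>\lambda n)\le C\delta^{-1}\lambda^{-\alpha},
\]
where $C$ depends only on $v$ and $L_0$.
\end{proposition}

The constants in Proposition~\ref{prop:complete} do not depend on $m$, and its hypothesis only compares other laws with $p$. Irregular behavior of $f$ between two nearby points therefore does no harm. The tail bound need not be integrable, so we use blocks of rapidly growing length.

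\subsection{Attainment by an adaptive factory}\label{sec:factory}

Put $c_0=\min_{x\in J}H(f(x))/H(x)>0$ and $\nu_j=\lceil c_02^{j-1}\rceil$. The factory reads $\nu_1$ tosses and then runs epochs $j=1,2,\dots$. Epoch $j$ emits $2^j$ outputs in three steps.

First, it estimates the bias and the cost from tosses already read:
\[
x_j=[S_{\nu_j}/\nu_j]_J,\qquad
\widehat c_j=\max\Bigl\{\frac{H(f(x_j))}{H(x_j)},\ \sup_{q\in J,\ |q-x_j|\ge2^{-j/4}}\frac{D(f(x_j)\|f(q))}{D(x_j\|q)}\Bigr\},
\]
where an empty supremum is zero.

Second, it selects a feasible point of~\eqref{eq:var}. For a power of two $\kappa\le j$, set
\begin{equation}\label{eq:tuning}
m=2^j/\kappa,\quad n=\lceil(1+1/\kappa)\widehat c_jm\rceil,\quad
\delta=1/(4\kappa^2),\quad U=\{q\in J:|q-x_j|\le\kappa2^{-j/2}\}.
\end{equation}
Let $\kappa_j$ be the largest such $\kappa\ge2$ for which an $(m,\delta,U)$-admissible rule on $n$ tosses exists. Let $K_j$ be such a rule, chosen in advance for each of the finitely many values of $x_j$. If there is none, put $\kappa_j=1$ and $K_j=0$. Write $m_j,n_j,\delta_j,U_j$ for the values of~\eqref{eq:tuning} at $\kappa_j$.

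Third, it runs $\kappa_j$ blocks. A block obtains a count $y$ from the depth-$j$ completion of $K_j$ for the family $B_{m_j,f(q)}$, and then orders the output as follows. Let $k$ be the count at level $0$. Let $R\in\{0,\dots,N_1-1\}$ be the lexicographic rank of the level-$0$ tosses among the $N_1=\binom{n_j}k$ strings with that count, and put $N_2=\binom{m_j}y$. If $R<N_2\lfloor N_1/N_2\rfloor$, the block emits the string of length $m_j$ with $y$ ones whose rank is $R\bmod N_2$. Otherwise it draws a uniform rank by (T2) and emits that string.

Epoch $j$ reads at least $\kappa_jn_j\ge c_02^j$ tosses, so the next estimate $x_{j+1}$ is available when needed.

\begin{theorem}[Attainment]\label{thm:attain}
For every continuous $f:J\to(0,1)$, this procedure is a factory for $(J,f)$. If $f$ is Lipschitz at $p$, its lower rate at $p$ is positive. If $f$ is also asymptotically affine at $p$, then $M_n/n\to r^*(p)$ in probability and in mean under $\Prb_p$.
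\end{theorem}

\subsection{Delimitation of the exact formula}

Exact unbiasedness makes the affine condition necessary as well.

\begin{theorem}[Necessity of asymptotic affineness]\label{thm:rigid}
Suppose that $f$ is Lipschitz but not asymptotically affine at $p$. There is $\varepsilon_0>0$ such that every factory has lower rate at most $r^*(p)-\varepsilon_0$ at $p$.
\end{theorem}

The three theorems sort the points of $J$ into three types. Where $f$ is not Lipschitz, every factory has rate zero. Where $f$ is Lipschitz and asymptotically affine, the optimal rate is $r^*(p)$. At the remaining points, the supremum of the lower rates lies strictly between $0$ and $r^*(p)$.

\begin{corollary}[Optimal rate and the entropy question]\label{cor:NP}
For every continuous $f:J\to(0,1)$, one factory has the optimal rate $r^*(p)$ at Lebesgue-almost every $p\in J$. Moreover, the following are equivalent.
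\begin{enumerate}[label={\textup{(\roman*)}},itemsep=1pt]
\item For each $\varepsilon>0$, some factory has lower rate at least $H(p)/H(f(p))-\varepsilon$ at every $p\in J$.
\item Some factory has rate exactly $H(p)/H(f(p))$ at every $p\in J$.
\item The function $f$ is asymptotically affine at every point of $J$, and
\begin{equation}\label{eq:criterion}
H(p)\,D(f(p)\|f(q))\le H(f(p))\,D(p\|q)\qquad\text{for all }p,q\in J.
\end{equation}
\end{enumerate}
\end{corollary}

For differentiable $f$, the answer to the question of Nacu and Peres is thus positive exactly when~\eqref{eq:criterion} holds.

\section{A bridge to classical efficiency}\label{sec:bridge}

Suppose that $f$ is differentiable at $p$. The estimating function $f(p)+f'(p)(X_1-p)$ is unbiased for $f$ to first order at $p$. The ratio of its variance to that of one output coin is
\[
I_0(p)=\frac{f'(p)^2\,p(1-p)}{f(p)\{1-f(p)\}},
\]
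the Cram\'er--Rao cost that appears in \citet{Mendo}.

\begin{proposition}[First-order limit]\label{prop:bridge}
If $f$ is differentiable at $p$, then $I(p)\ge I_0(p)$. As a nondegenerate interval containing $p$ shrinks to $p$, the optimal rate at $p$ for that interval converges to $1/\max\{H(f(p))/H(p),I_0(p)\}$.
\end{proposition}

The difference $I(p)-I_0(p)$ measures what exactness at distant laws adds to the information cost. It corresponds to the gap between exact and first-order robustness that \citet{XG} exhibit for estimators.

\section{Applications}\label{sec:app}

\begin{corollary}[Explicit rates]\label{cor:examples}
Let $J=[a,b]$. Ratios at $p=b$ are read as limits.
\begin{enumerate}[label={\textup{(\roman*)}},itemsep=2pt]
\item For $f(p)=p^2$, the optimal rate is $D(p\|b)/D(p^2\|b^2)$. It is strictly below the entropy ratio at every $p\in J$.
\item For $f(p)=\beta p$ with $\beta>1$ and $\beta b=1-\varepsilon<1$, the optimal rate is $D(p\|b)/D(\beta p\|\beta b)$. The largest optimal cost per output over $J$ is $(\beta-1+\varepsilon)/\varepsilon$.
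\item For $f(p)=\frac12+\gamma(p-\frac12)$ with $|\gamma|\le1$, the entropy ratio is attained at every $p\in J$.
\item For $f(p)=\max\{p,1-p\}$ with $a<\frac12<b$, one factory has rate $1$, the entropy ratio, at every $p\ne\frac12$. At $p=\frac12$ the lower rates of all factories are bounded away from $1$.
\end{enumerate}
\end{corollary}

As $b\uparrow1$, the rate in (i) tends to $1/(1+p)$. The elementary squaring procedure is therefore optimal among factories valid on all of $(0,1)$, although it can be improved on every closed subinterval. Part (ii) gives the exact amortized constant in the problem whose single-output order was found by \citet{Huber}. In (iv), the tie is the only obstruction to the entropy ratio.

\section{Discussion}\label{sec:disc}

The rate of a Bernoulli factory is determined by a variational problem with constraints at every law of the model. Its value combines an entropy cost and a divergence cost, and one adaptive factory attains it almost everywhere for every continuous target.

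Some questions remain. At the null set of points where $f$ is Lipschitz but not asymptotically affine, we show that the optimal lower rate lies strictly between $0$ and $r^*(p)$, but we do not find its value. Convergence is proved at each fixed $p$, with no claim about its speed. As in the question of Nacu and Peres, cost means the number of tosses. We do not bound the computation needed to solve~\eqref{eq:var}.

\clearpage
\part*{Proofs and additional results}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

Section~\ref{s:bound} proves the bound. Sections~\ref{s:oracle}--\ref{s:attain} construct the optimal factory, Section~\ref{s:rigid} proves necessity, and Section~\ref{s:cor} treats the consequences.

\section{The rate bound}\label{s:bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For a binary string $w$, let $\pi_t(w)$ be its probability under independent Bernoulli$(t)$ tosses. Write $X^n$ and $Y^m$ for initial segments. The input $w$ forces the output to begin with $\Gamma(w)$, so
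\begin{equation}\label{eq:prefix}
\pi_p(w)\le\pi_{f(p)}(\Gamma(w)).
\end{equation}
Hence $\min\{p,1-p\}^n\le\max\{f(p),1-f(p)\}^{M_n}$, and $M_n/n$ is bounded.

Fix $r>r^*(p)$ and put $m=\lceil rn\rceil$. Either $rH(f(p))>H(p)$, or $rD(f(p)\|f(q))>D(p\|q)$ for some $q\in J$.

In the first case, \eqref{eq:prefix} gives $-\log\pi_p(X^n)\ge-\log\pi_{f(p)}(Y^m)$ on $\{M_n\ge m\}$. After division by $n$, the two sides converge in probability to $H(p)$ and $rH(f(p))$. Thus $\Prb_p(M_n\ge m)\to0$.

In the second case, put $D_1=D(p\|q)$ and $D_2=D(f(p)\|f(q))$, and choose $\eta>0$ with $r(D_2-\eta)>D_1+\eta$. The event
\[
E=\Bigl\{M_n\ge m,\ \log\frac{\pi_p(X^n)}{\pi_q(X^n)}\le n(D_1+\eta),\
\log\frac{\pi_{f(p)}(Y^m)}{\pi_{f(q)}(Y^m)}\ge m(D_2-\eta)\Bigr\}
\]
is determined by $X^n$. The law of large numbers gives $\Prb_p(M_n\ge m)\le\Prb_p(E)+o(1)$. Under $\Prb_q$ the outputs are exactly Bernoulli$(f(q))$, so Markov's inequality gives $\Prb_q(E)\le e^{-m(D_2-\eta)}$. Therefore
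\[
\Prb_p(E)\le e^{n(D_1+\eta)}\Prb_q(E)\le e^{n(D_1+\eta)-m(D_2-\eta)}\to0 .
\]
The statement about the upper rate follows because $M_n/n$ is bounded.
\end{proof}

\section{The oracle rule}\label{s:oracle}

Let $\phi_u$ be the $N(0,u)$ density. We use the de Moivre--Laplace local limit theorem in the form
\begin{equation}\label{eq:llt}
\sup_k\bigl|\sqrt n\,B_{n,t}(k)-\phi_{t(1-t)}\{(k-nt)/\sqrt n\}\bigr|\to0,
\end{equation}
uniformly for $t$ in compact subsets of $(0,1)$.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
It suffices to take $n=\lceil cm\rceil$. Indeed, conditioning on the total count turns a rule on fewer tosses into a rule on more tosses with the same mean. Suppose that the conclusion fails along an infinite set of $m$. Put $\sigma^2=p(1-p)$ and $\tau^2=f(p)\{1-f(p)\}$, and write $q=p+h/\sqrt m$ for points of $J$.

Step 1: The local slope. Let $q_m=p\pm m^{-1/2}$, with a fixed sign for which $q_m\in J$ for large $m$. Let $s_m$ be the slope of the secant of $f$ from $p$ to $q_m$. These slopes are bounded, so we may pass to a subsequence with $s_m\to s$. Fix $h_0\ge1$. Evaluating the definition of asymptotic affineness, with $t=h_0/\sqrt m$, at the point $q_m$ shows that $s(h_0/\sqrt m)-s_m\to0$. Consequently
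\begin{equation}\label{eq:localaffine}
\sup_{|h|\le h_0}\bigl|\sqrt m\{f(q)-f(p)\}-sh\bigr|\to0\qquad\text{for every }h_0 .
\end{equation}
Also $mD(f(p)\|f(q_m))\to s^2/(2\tau^2)$ and $mD(p\|q_m)\to1/(2\sigma^2)$. Hence $s^2\sigma^2/\tau^2\le I(p)<c$, and
\[
\omega^2=\tau^2-s^2\sigma^2/c>0 .
\]

Step 2: The rule. Put $\xi_k=\sqrt m(k/n-p)$ and $\zeta_y=\{y-mf(p)\}/\sqrt m$, and define
\[
K(k,y)=(1-\tfrac32\delta)\,m^{-1/2}\phi_{\omega^2}(\zeta_y-s\xi_k)\,\1\{|\xi_k|\le Z,\ |\zeta_y|\le Z\}.
\]
The row sums are at most $(1-\frac32\delta)\{1+m^{-1/2}\phi_{\omega^2}(0)\}$, so $K$ is a rule for large $m$. To choose $Z$, let $\xi\sim N(h,\sigma^2/c)$ and $\zeta\mid\xi\sim N(s\xi,\omega^2)$, so that $\zeta\sim N(sh,\tau^2)$. Take $Z$ so large that
\begin{equation}\label{eq:Z}
(1-\tfrac32\delta)\min_{|h|\le W}\Prb(|\xi|\le Z,\ |\zeta|\le Z)>1-2\delta .
\end{equation}

Step 3: Nearby laws. Fix $h_0\ge W$ and write $Q_q=B_{m,f(q)}$. By~\eqref{eq:llt}, \eqref{eq:localaffine}, and convergence of Riemann sums, uniformly over $|h|\le h_0$ and $|\zeta_y|\le Z$,
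\begin{align*}
\sqrt m\,A_q(y)&=(1-\tfrac32\delta)\int_{-Z}^Z\phi_{\omega^2}(\zeta_y-sx)\,\phi_{\sigma^2/c}(x-h)\,dx+o(1),\\
\sqrt m\,Q_q(y)&=\phi_{\tau^2}(\zeta_y-sh)+o(1).
\end{align*}
The integral is at most $\phi_{\tau^2}(\zeta_y-sh)$, which is bounded away from zero on this range. Also $A_q(y)=0$ when $|\zeta_y|>Z$. Thus, for large $m$, $A_q(y)\le(1-\delta)Q_q(y)$ for all $|h|\le h_0$ and all $y$. Summing the first expansion over $y$ and using~\eqref{eq:Z} gives $\mu(q)\le2\delta$ on $U_m$ for large $m$.

Step 4: All other laws. Let $|\xi_k|\le Z$ and $|\zeta_y|\le Z$. By~\eqref{eq:basic}, \eqref{eq:llr}, and the Lipschitz condition at $p$, there is $C$, independent of $m$, $h$, and $h_0$, such that
\[
\log\frac{B_{n,q}(k)}{B_{n,p}(k)}\le-cmD(p\|q)+CZ|h|,\qquad
\log\frac{Q_p(y)}{Q_q(y)}\le I(p)\,mD(p\|q)+CZ|h| .
\]
Since $mD(p\|q)\ge2h^2$, it follows that
\[
\frac{A_q(y)}{Q_q(y)}\le\frac{A_p(y)}{Q_p(y)}\exp\bigl[-2\{c-I(p)\}h^2+2CZ|h|\bigr].
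\]
Choose $h_0\ge W$ so that the exponent is negative for $|h|>h_0$. Step~3 at $h=0$ then bounds the right side by $1-\delta$. The rule is therefore admissible for all large $m$ in the subsequence, a contradiction.
\end{proof}

\section{Exact completion}\label{s:complete}

Throughout this section $p$ is fixed, and $\ell$ and $L$ are as in~\eqref{eq:L}.

\begin{lemma}[Envelope rule]\label{lem:env}
For every family $Q$, the array~\eqref{eq:env} is a rule that is $1/4$-dominated by $Q$. If $L(Q;n)\le1/8$, its failure probability satisfies $\mu(p)\le5/6$.
\end{lemma}

\begin{proof}
Taking $q=[k/n]_J$ in the minimum bounds each row sum by $1/2$. Put $x=[S_n/n]_J$, so that $|x-q|\le|S_n/n-q|$ for $q\in J$. Hoeffding's lemma gives $\E_q\exp\{\lambda\sqrt n(S_n/n-q)\}\le e^{\lambda^2/8}$. Averaging over $\lambda\sim N(0,2)$ yields $\E_q\exp\{n(x-q)^2\}\le\sqrt2$. Therefore $A_q(y)\le Q_q(y)/\sqrt2\le\frac34Q_q(y)$.

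If $L(Q;n)\le1/8$, the set $\{y:\ell(y)\le1/4\}$ has $Q_p$-probability at least $1/2$. For $y$ in this set and $u=\sqrt n|q-p|$,
\[
\ell(y)\rho(u)\le\tfrac1{16}+\tfrac12u^2\le\tfrac1{16}+n(q-x)^2+n(x-p)^2 .
\]
Hence $K^{\rm env}(S_n,y)\ge\frac12Q_p(y)\exp\{-\frac1{16}-n(x-p)^2\}$. Since $\E_p[n(x-p)^2]\le1/4$, Jensen's inequality gives $1-\mu(p)\ge\frac14e^{-5/16}>\frac16$.
\end{proof}

\begin{lemma}[Stability of the residual family]\label{lem:residual}
If a rule on $n$ tosses is $\delta$-dominated by $Q$ and has residual family $Q'$, then
\[
L(Q';n)\le\delta^{-3}\{2L(Q;n)+11/v\}.
\]
\end{lemma}

\begin{proof}
We may assume $L(Q;n)<\infty$. One toss has Fisher information $1/\{t(1-t)\}$, and $\partial_t^2\log B_{n,t}(k)\le0$. Thus, for $t\in J$,
\begin{equation}\label{eq:derivs}
\sum_k|\partial_tB_{n,t}(k)|\le\sqrt{n/v},\qquad\sum_k|\partial_t^2B_{n,t}(k)|\le2n/v .
\end{equation}
Define
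\[
w(y)=n^{-1/2}\sum_kK(k,y)\sup_{t\in J,\ |t-p|\le n^{-1/2}}|\partial_tB_{n,t}(k)| .
\]
Each supremum is at most its value at $p$ plus the integral of $|\partial_t^2B_{n,t}(k)|$ over the window. By~\eqref{eq:derivs}, $\sum_yw(y)\le v^{-1/2}+4/v\le5/v$. With $u=\sqrt n|q-p|$, we have $A_q(y)-A_p(y)\le u\,w(y)$ whenever $u\le1$.

Put $\Delta_q=Q_q-A_q$, so that $\delta Q_q\le\Delta_q\le Q_q$. Fix $y$, omit it from the notation, and set
\[
z=\delta^{-1}(\ell+w/Q_p+1)\,\rho(u).
\]
If $z\le1/2$, then $u\le1$. Using $Q_q\ge Q_p\{1-\ell\rho(u)\}$ and $Q_p\le\Delta_p/\delta$, we obtain
\[
\Delta_q\ge\Delta_p-Q_p\ell\rho(u)-uw\ge(1-z)\Delta_p\ge e^{-2z}\Delta_p .
\]
If $z>1/2$, then
\[
\log(\Delta_p/\Delta_q)\le\log(1/\delta)+\ell\rho(u)\le\{2\log(1/\delta)+1\}z .
\]
In both cases $\log(\Delta_p/\Delta_q)\le2z/\delta$. Moreover, \eqref{eq:derivs} and $\mu(p)\ge\delta$ give $\log\{\mu(q)/\mu(p)\}\le\delta^{-1}v^{-1/2}u$. The function $\ell'$ associated with $Q'$ in~\eqref{eq:L} therefore satisfies
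\[
\ell'\le2\delta^{-2}(\ell+w/Q_p+1)+\delta^{-1}v^{-1/2}.
\]
Multiply by $Q'_p\le Q_p/\delta$ and sum over $y$. The result follows from $2+v^{-1/2}\le1/v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Each residual family is continuous and strictly positive, so (T1) applies at level $j+1$. There are finitely many levels, and each stops almost surely. Exactness follows by backward induction from $A_q+\mu(q)Q'_q=Q_q$.

Choose an integer $\Lambda\ge(22528/v)^2$, and put $L_l=L(Q^{(l)};\Lambda^ln)$ for $l\ge1$. Because $\rho(\sqrt\Lambda\,u)\ge\sqrt\Lambda\,\rho(u)$, multiplying the sample size by $\Lambda$ divides $L$ by at least $\sqrt\Lambda$. Lemma~\ref{lem:residual}, applied with $\delta$ at level $0$ and with $1/4$ afterward, gives
\[
L_1\le\overline L:=\delta^{-3}(2L_0+11/v),\qquad
L_{l+1}\le\Lambda^{-1/2}(128L_l+704/v)\le\tfrac12L_l+\tfrac1{32}.
\]
Hence $L_l\le2^{1-l}\overline L+1/16\le1/8$ for $l\ge l_0:=\lceil5+\log_2\overline L\rceil$. By Lemma~\ref{lem:env}, every level $l$ with $l_0\le l\le j$ fails with conditional probability at most $5/6$. Since $(6/5)^3<2$,
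\[
\Prb_p(\text{level $l$ is started})\le(5/6)^{l-l_0}\le C\delta^{-1}(5/6)^l,\qquad1\le l\le j+1 .
\]
This proves the first bound. The counts at levels $1,\dots,l$ use at most $2\Lambda^ln$ tosses. Thus $V>\lambda n$ requires starting the first level $l\ge1$ with $2\Lambda^l>\lambda$, and this level must be at most $j$. The second bound follows with $\alpha=\log(6/5)/\log\Lambda$.
\end{proof}

\section{Attainment}\label{s:attain}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Step 1: Exactness. Fix $q\in J$ and condition on all tosses read before a given block of epoch $j$. The rule $K_j$ is then fixed, and the unread tosses are independent Bernoulli$(q)$ variables. By Proposition~\ref{prop:complete}, the count $y$ has law $B_{m_j,f(q)}$. It depends on the level-$0$ tosses only through $k$. Given $k$ and $y$, the rank $R$ is therefore uniform, and both branches of the ordering step give a uniform string with $y$ ones. The block thus emits $m_j$ independent Bernoulli$(f(q))$ variables, conditionally on the past, after finitely many tosses. Concatenating the blocks gives a factory.

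From now on, $f$ is Lipschitz at $p$, probabilities refer to $\Prb_p$, and $c^*=c^*(p)$. Constants may depend on $J$, $f$, and $p$. By~\eqref{eq:basic} and~\eqref{eq:llr},
\[
\log\frac{B_{m,f(p)}(y)}{B_{m,f(q)}(y)}\le C\bigl\{m(q-p)^2+|y-mf(p)|\,|q-p|\bigr\}.
\]
For $n\ge c_0m$, the binomial family therefore has $\ell(y)\le C\{1+|y-mf(p)|/\sqrt m\}$ and $L(Q;n)\le C$. Proposition~\ref{prop:complete} applies to all blocks with a common $L_0$.

Step 2: The estimated cost. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Prb(|x_j-p|>u2^{-j/2})\le C/u^2\qquad(u>0).
\end{equation}
The events $G_j=\{|x_j-p|\le2^{-j/3}\}$ therefore hold for all large $j$, almost surely. We claim that $\widehat c_j\to c^*$ uniformly on $G_j$.

The entropy term converges by continuity. For every $q$ in the supremum defining $\widehat c_j$, we have $|x_j-p|\le2^{-j/12}|q-x_j|$ on $G_j$, so $|x_j-p|=o(|q-p|)$ uniformly. Since $\partial_sD(s\|t)=\theta(s)-\theta(t)$,
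\[
|D(s\|t)-D(s'\|t)|\le|s-s'|\,(|s-s'|+|s'-t|)/v .
\]
Replacing $x_j$ by $p$ therefore changes both $D(x_j\|q)$ and $D(f(x_j)\|f(q))$ by $o\{(q-p)^2\}$, uniformly. As $D(p\|q)\ge2(q-p)^2$ and $I(p)<\infty$, it changes their ratio by $o(1)$. Every fixed $q\ne p$ eventually enters the supremum, which proves the claim. In particular, $n_j\le Cm_j$ on $G_j$.

Step 3: Negligible tosses. Call the $n_j$ tosses that form each level-$0$ count \emph{main tosses}. Let $V_j$ be the sum of $V$ over the blocks of epoch $j$. We show that, through epoch $j$, the number of tosses read is at most
\begin{equation}\label{eq:account}
\sum_{i\le j}\1_{G_i}\,(\text{main tosses in epoch }i)+\sum_{i\le j}\1_{G_i}V_i+o_P(2^j),
\end{equation}
where the last term counts all other tosses. Apart from the initial $\nu_1$, these are of four kinds.

Almost surely, $G_i$ fails for only finitely many $i$, and each such epoch reads finitely many tosses.

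Some block of epoch $i$ starts level $i+1$ with probability at most $Ci^3(5/6)^i$, because $\kappa_i\le i$ and $\delta_i^{-1}=4\kappa_i^2$. By the Borel--Cantelli lemma, these final levels also read finitely many tosses in total.

Levels $0,\dots,i$ make at most $i(i+1)$ draws in epoch $i$. By (T2), each draw has conditional expected cost at most $Ci$. The expected total through epoch $j$ is $O(j^4)$.

It remains to consider the ordering step. On $G_i$, the definition of $n_i$ and the Lipschitz condition give
\[
n_iH(p)-m_iH(f(p))\ge m_i\{H(f(p))/i-C2^{-i/3}\},\qquad m_i\ge2^i/i .
\]
Conditionally on the past, $\log N_1=n_iH(p)+O_P(\sqrt{m_i})$ and $\log N_2=m_iH(f(p))+O_P(\sqrt{m_i})$, uniformly on $G_i$. Hence $N_2/N_1\to0$ in probability. Given $k$ and $y$, a new rank is drawn with probability at most $\min\{1,N_2/N_1\}$, and the draw has expected cost at most $Cm_i$. The expected cost of ordering in epoch $i$, on $G_i$, is therefore $o(2^i)$. This proves~\eqref{eq:account}.

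Step 4: The envelope levels. Let $\kappa\ge2$ be real. If $\kappa_j\ge\kappa$ and $|x_j-p|\le\kappa2^{-j/2}$, then $p\in U_j$. In that case, some block fails at level $0$ with conditional probability at most $2\kappa_j\delta_j\le1/(2\kappa)$. With~\eqref{eq:cheb}, this gives
\begin{equation}\label{eq:nofail}
\Prb(V_j>0,\ \kappa_j\ge\kappa)\le C/\kappa .
\end{equation}
If $V_j>\lambda2^j$, some block has $V>\lambda m_j$. On $G_j\cap\{\kappa_j<\kappa\}$, Proposition~\ref{prop:complete} bounds the conditional probability of this by $C\kappa^3\lambda^{-\alpha}$. Taking $\kappa=2\lambda^{\alpha/4}$ yields
\[
\Prb(\1_{G_j}V_j>\lambda2^j)\le C\lambda^{-\alpha/4}\qquad(\lambda\ge1,\ j\ge1).
\]
Apply this to epoch $i=j-d$ with $\lambda2^{d/2}$ in place of $\lambda$, and sum over $d\ge d_0$. For $\lambda\ge1$ and $d_0\ge0$,
\begin{equation}\label{eq:old}
\Prb\Bigl(\sum_{i\le j-d_0}\1_{G_i}V_i>4\lambda\,2^{j-d_0/2}\Bigr)\le C\lambda^{-\alpha/4}2^{-\alpha d_0/8}.
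\end{equation}

Step 5: Positive rate. On $G_i$, epoch $i$ has at most $C2^i$ main tosses. By~\eqref{eq:account} and~\eqref{eq:old} with $d_0=0$, the first $j$ epochs read $O_P(2^j)$ tosses. They emit at least $2^j$ outputs. Hence, for some $r>0$, $\Prb(M_n\ge rn)\ge1/2$ for all large $n$, and the lower rate is positive.

Step 6: The optimal rate. Suppose now that $f$ is also asymptotically affine at $p$. We first show that $\kappa_j\to\infty$ in probability. Fix a power of two $\kappa\ge2$ and $u>0$, and let $m,n,\delta,U$ be as in~\eqref{eq:tuning}. On $\{|x_j-p|\le u2^{-j/2}\}$ and for large $j$, Step~2 gives
\[
n\ge\{1+1/(2\kappa)\}c^*m,\qquad U\subseteq\{q\in J:|q-p|\le(\kappa+u)/\sqrt m\}.
\]
Since $\{1+1/(2\kappa)\}c^*>I(p)$, Lemma~\ref{lem:oracle} supplies an admissible rule for large $j$. Then $\kappa_j\ge\kappa$. Letting $u\to\infty$ in~\eqref{eq:cheb} proves the assertion.

By~\eqref{eq:nofail}, it follows that $\Prb(V_j>0)\to0$. For fixed $d_0$, the last $d_0$ epochs thus contribute nothing to $\sum_{i\le j}V_i$ with probability tending to one. Taking $\lambda=1$ and $d_0$ large in~\eqref{eq:old} shows that $\sum_{i\le j}\1_{G_i}V_i=o_P(2^j)$. Also, $n_i/m_i\to c^*$ in probability, and this ratio is bounded on $G_i$. By bounded convergence,
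\[
\E\Bigl[\sum_{i\le j}2^i\,\1_{G_i}\,|n_i/m_i-c^*|\Bigr]=o(2^j).
\]

Let output number $t$ belong to epoch $j$, so that $2^j-2<t\le2^{j+1}-2$. The blocks up to and including the one that contains it emit at most $t+m_j$ outputs, and $m_j=2^j/\kappa_j=o_P(t)$. By~\eqref{eq:account} and the last two estimates, output $t$ is emitted after at most $c^*t+o_P(t)$ tosses. Thus $\Prb(M_n\ge rn)\to1$ for every $r<r^*(p)$. Theorem~\ref{thm:bound} gives the reverse inequality and the boundedness needed for convergence in mean.
\end{proof}

\section{Necessity of asymptotic affineness}\label{s:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $r=r^*(p)>0$ and $\tau^2=f(p)\{1-f(p)\}$.

Step 1: Three points that are not collinear. Fix a sign for which $p\pm t\in J$ for small $t$, and let $s(t)$ be the slope of the secant from $p$ to $p\pm t$. Since $f$ is not asymptotically affine at $p$, there are $\eta>0$, $t_j\downarrow0$, and $q_j\in J$ such that
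\[
|q_j-p|\le t_j,\qquad|f(q_j)-f(p)-s(t_j)(q_j-p)|\ge\eta t_j .
\]
Arrange $p$, $q_j$, and $p\pm t_j$ in increasing order as $q_{1j}\le q_{2j}\le q_{3j}$. By the Lipschitz condition, we may pass to a subsequence on which
\[
(q_{ij}-p)/t_j\to h_i,\qquad\{f(q_{ij})-f(p)\}/t_j\to\gamma_i,\qquad i=1,2,3 .
\]
Then $h_3-h_1\ge1$, and no affine function takes the values $\gamma_i$ at all three $h_i$. Define $\lambda\in[0,1]$ by $h_2=\lambda h_1+(1-\lambda)h_3$. It follows that $\gamma_2\ne\lambda\gamma_1+(1-\lambda)\gamma_3$. Replacing $f$ by $1-f$ and complementing the outputs if necessary, assume
\begin{equation}\label{eq:concave}
\gamma_2>\lambda\gamma_1+(1-\lambda)\gamma_3 .
\end{equation}
None of these choices depends on a factory.

Step 2: Few failures. Take a factory with lower rate $r-\varepsilon$ at $p$. Put $n=\lfloor t_j^{-2}\rfloor$ and $m=\lceil rn/2\rceil$. Theorem~\ref{thm:bound} gives $\E_p[(M_n/n-r)_+]\to0$, so
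\[
\E_p[M_n]/n\le r-\tfrac r2\,\Prb_p(M_n<m)+o(1).
\]
Thus $\limsup_j\Prb_p(M_n<m)\le2\varepsilon/r$. The likelihood ratio of $X^n$ under $q_{2j}$ has second moment at most $(1+t_j^2/v)^n\le e^{1/v}$ under $p$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fewfail}
\limsup_j\Prb_{q_{2j}}(M_n<m)\le(2e^{1/v}\varepsilon/r)^{1/2}.
\end{equation}

Step 3: Log-convexity. Fix a real $z$, and let
\[
F=\Bigl\{\sum_{i\le m}Y_i\ge mf(p)+z\tau\sqrt m\Bigr\},\qquad a(q)=\Prb_q(F,\ M_n\ge m).
\]
The event in $a(q)$ is determined by $X^n$. In the parameter $\theta=\theta(q)$, the function $(1+e^\theta)^na(q)$ is therefore a nonnegative combination of exponentials. Put $\theta_i=\theta(q_{ij})$ and define $\lambda_j$ by $\theta_2=\lambda_j\theta_1+(1-\lambda_j)\theta_3$, so that $\lambda_j\to\lambda$. The second derivative of $\log(1+e^\theta)$ is at most $1/4$, so H\"older's inequality gives
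\[
a(q_{2j})\le e^{n(\theta_3-\theta_1)^2/32}\,a(q_{1j})^{\lambda_j}a(q_{3j})^{1-\lambda_j}.
\]
By~\eqref{eq:basic}, the exponential factor is at most $C_1=e^{1/(8v^2)}$.

Exactness and the central limit theorem give $\Prb_{q_{ij}}(F)\to\overline\Phi(z-\beta\gamma_i)$, where $\overline\Phi$ is the standard normal upper tail and $\beta=\sqrt{r/2}/\tau$. Also $\Prb_q(F)-\Prb_q(M_n<m)\le a(q)\le\Prb_q(F)$. With~\eqref{eq:fewfail}, we obtain
\[
\overline\Phi(z-\beta\gamma_2)-C_1\,\overline\Phi(z-\beta\gamma_1)^\lambda\,\overline\Phi(z-\beta\gamma_3)^{1-\lambda}\le(2e^{1/v}\varepsilon/r)^{1/2}.
\]
For fixed $x$, $\log\overline\Phi(z-x)=-z^2/2+zx-\log z+O(1)$ as $z\to\infty$. By~\eqref{eq:concave}, the left side is positive for some $z$. It does not depend on the factory, so $\varepsilon$ is bounded below by a positive constant $\varepsilon_0$.
\end{proof}

\section{Consequences and explicit rates}\label{s:cor}

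\begin{proof}[Proof of Corollary~\ref{cor:NP}]
Where $f$ is not Lipschitz, Theorem~\ref{thm:bound} gives every factory the rate $0=r^*(p)$. By (T3), $f$ is differentiable at almost every other point, and Theorem~\ref{thm:attain} applies there.

Condition~\eqref{eq:criterion} says that $r^*$ equals the entropy ratio throughout $J$. In particular, it makes $f$ Lipschitz at every point. Hence (iii) implies (ii) by Theorem~\ref{thm:attain}, and (ii) implies (i). If (i) holds, Theorem~\ref{thm:bound} gives~\eqref{eq:criterion}, and Theorem~\ref{thm:rigid} then gives asymptotic affineness at every point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
We have $D(s\|t)\sim(t-s)^2/\{2s(1-s)\}$ as $t\to s$. Hence $D(f(p)\|f(q))/D(p\|q)\to I_0(p)$ as $q\to p$. The supremum over any nondegenerate interval containing $p$ is thus at least $I_0(p)$, and it converges to $I_0(p)$ as the interval shrinks. Theorems~\ref{thm:bound} and~\ref{thm:attain} identify the optimal rate on each interval.
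\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For continuously differentiable $f$, put
\[
w_p(t)=\frac{\partial_tD(f(p)\|f(t))}{\partial_tD(p\|t)}
=\frac{f'(t)\{f(t)-f(p)\}\,t(1-t)}{(t-p)f(t)\{1-f(t)\}},
\]
extended continuously to $t=p$. The ratio $D(f(p)\|f(q))/D(p\|q)$ is the average of $w_p$ between $p$ and $q$, with weight proportional to $|t-p|/\{t(1-t)\}$. If $w_p$ is increasing, the supremum $I(p)$ is therefore reached at $q=b$, as a limit when $p=b$, and $w_p(p)\le I(p)\le w_p(b)$.

(i) Here $w_p(t)=2(t+p)/(1+t)$ is increasing, and $w_p(p)=4p/(1+p)>2p$. Direct calculation gives
\[
2pH(p)-H(p^2)=(1-p)\{(1-p)\log(1-p)+(1+p)\log(1+p)\}>0 .
\]
Thus $I(p)>H(p^2)/H(p)$, and the divergence term determines $r^*(p)$.

(ii) Here $w_p(t)=\beta(1-t)/(1-\beta t)$ is increasing and at least $\beta$. Concavity of $H$ gives $H(\beta p)\le\beta H(p)$, so $c^*(p)=I(p)$. This is at most $w_p(b)=(\beta-1+\varepsilon)/\varepsilon$, with equality at $p=b$.

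(iii) The map $f$ is induced by a binary symmetric channel. Data processing gives $I(p)\le1$, while $H(f(p))\ge H(p)$. Hence~\eqref{eq:criterion} holds.

(iv) We have $H(f(p))=H(p)$. If $p$ and $q$ lie on the same side of $1/2$, then $D(f(p)\|f(q))=D(p\|q)$. Otherwise $D(f(p)\|f(q))=D(p\|1-q)\le D(p\|q)$. Thus $r^*=1$ throughout $J$. The function is differentiable away from $1/2$ and is not asymptotically affine at $1/2$, so Theorems~\ref{thm:attain} and~\ref{thm:rigid} apply.
\end{proof}

\end{document}
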